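\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true, allcolors=blue}

\theoremstyle{plain}
\newtheorem{question}{Question}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\bbh}{\mathbb{H}^2}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\perim}{Perim}

\begin{document}

\title{Shortest filling geodesics by smoothing crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Gao, Wang and Wang that the least length of a filling multi-geodesic on a genus $g$ hyperbolic surface is half the perimeter of the regular right-angled $(8g-4)$-gon. We smooth crossings until at most two complementary disks remain, straighten the edges, and apply the isoperimetric inequality to a single polygon. The argument also settles the case of equality, and gives the same bound for every filling graph whose vertices have even valence.
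\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $X$ is a closed oriented hyperbolic surface of genus $g\geqslant2$. A \emph{multi-geodesic} $\Gamma$ on $X$ is a finite set of closed geodesics, not necessarily simple, and $\ell(\Gamma)$ is the sum of their lengths. We take the geodesics to be primitive and to have distinct images, since repetition only adds length. We say that $\Gamma$ is \emph{filling} if all components of $X\setminus\Gamma$ are open disks. Such systems occur in Thurston's construction of pseudo-Anosov maps \cite{Th} and in Kerckhoff's solution of the Nielsen realization problem \cite{Ke}, and they lead to an extremal problem.

\begin{question}\label{ques}
How small can $\ell(\Gamma)$ be, when both the genus $g$ surface $X$ and the filling multi-geodesic $\Gamma$ are allowed to vary?
\end{question}

For $n\geqslant5$, let $R_n$ be the regular right-angled hyperbolic $n$-gon and let $P_n$ be its perimeter. Gao, Wang and Wang answered Question \ref{ques} and described the minimizers. The purpose of this note is to give a simpler proof of their two theorems.

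\begin{thm}[{\cite[Theorem 1.1]{GWW}}]\label{thm:main}
Every filling multi-geodesic $\Gamma$ on $X$ satisfies $\ell(\Gamma)\geqslant\frac12P_{8g-4}$. In each genus $g\geqslant2$, equality is attained by a single closed geodesic on some surface.
\end{thm}

\begin{thm}[{\cite[Theorem 1.2]{GWW}}]\label{thm:rigid}
Equality holds in Theorem \ref{thm:main} exactly when cutting $X$ along $\Gamma$ produces one copy of $R_{8g-4}$.
\end{thm}

For a filling pair of simple geodesics, the bound was conjectured by Aougab and Huang \cite{AH}. They deduced it from Bezdek's isoperimetric inequality \cite{Be} when there are at most two complementary disks. Sanki and Vadnere \cite{SV} proved the conjecture through an isoperimetric inequality for families of polygons. Gaster \cite{Ga} gave a short proof, which uses the simplicity of the curves to glue the disks into one or two polygons with few sides.

General multi-geodesics have multiple points and complementary triangles, and with triangles the inequality for families fails. The proof in \cite{GWW} therefore builds a triangle-free graph by a hierarchy of cuts and arc replacements. It then extends the inequality of \cite{SV} by estimates that treat several ranges of the number of sides separately.

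Our proof needs neither step. Its first ingredient is that smoothing a crossing merges two disks and, unlike deleting an edge, keeps all valences even. Once no smoothing merges distinct disks, there are at most two disks, and Euler's formula gives exactly the required number of sides (Theorem \ref{thm:graph}). The edges are now bent, so we straighten them. This might destroy the embedding, but it preserves the total \emph{signed} area. The second ingredient is the isoperimetric inequality for one possibly self-intersecting polygon (Theorem \ref{thm:iso}), which we prove by a first variation. Triangles and multiple points require no separate treatment. Only the parity of the valences matters, so we obtain a more general bound.

\begin{thm}\label{thm:even}
Let $G\subset X$ be a finite embedded graph with piecewise geodesic edges. If all vertices of $G$ have even valence and all components of $X\setminus G$ are open disks, then $\ell(G)\geqslant\frac12P_{8g-4}$.
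\end{thm}

The closest earlier argument is Gaster's. The plan of reducing to one or two polygons comes from \cite{AH,Ga}, and Lemma \ref{lem:concave} is a case of the Proposition in \cite{Ga}. Smoothing is a standard operation; for Eulerian graphs on surfaces, see Schrijver \cite{Sc}. Theorem \ref{thm:iso} is a signed-area form of Bezdek's inequality, and its proof is a hyperbolic counterpart of the fact that the critical Euclidean polygons of given perimeter are regular stars \cite{KPS}. The extremal curves we use follow \cite[Section 4]{GWW}, and an earlier construction is due to Arettines \cite{Ar}. None of these results is assumed below.

Section \ref{sec:graph} reduces the number of disks, and Section \ref{sec:iso} proves the isoperimetric inequality. Section \ref{sec:proof} constructs the extremal geodesics and proves the three theorems.

\section{Filling graphs with at most two faces}\label{sec:graph}

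Call a graph $G$ as in Theorem \ref{thm:even} an \emph{even filling graph}, and call the components of $X\setminus G$ its \emph{faces}. Loops and multiple edges are allowed. Since the faces are disks, $G$ is connected and is not a point or a circle. We absorb vertices of valence $2$ into the edges, so every vertex has valence at least $4$. A \emph{corner} is a small sector at a vertex between two consecutive half-edges.

A filling multi-geodesic is an even filling graph. Its edges are geodesic and all its corners have angle less than $\pi$.

\begin{thm}\label{thm:graph}
Every even filling graph $G$ satisfies one of the following.
\begin{enumerate}
\item[(a)] $G$ has one face and at most $4g-2$ edges.
\item[(b)] $G$ has two faces and at most $4g$ edges, and every edge borders both faces.
\item[(c)] For every $\varepsilon>0$ there is an even filling graph $G'$ with one face fewer and $\ell(G')<\ell(G)+\varepsilon$. If all corners of $G$ have angle less than $\pi$, one can take $\ell(G')<\ell(G)$.
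\end{enumerate}
\end{thm}

\begin{proof}
Suppose first that some vertex $v$ has three consecutive corners $c_1,c_2,c_3$ such that $c_1$ and $c_3$ lie in different faces. Let $s$ and $s'$ be short initial segments of the half-edges separating $c_2$ from $c_1$ and from $c_3$, respectively. Join their far ends by a polygonal arc $\sigma$ across $c_2$, of length less than $\varepsilon$. Then erase the interiors of $s$ and $s'$, and call the result $G'$.

Adding $\sigma$ divides a face into two disks, one of which is the tip of $c_2$. Erasing $s$ joins this tip to the face containing $c_1$, and erasing $s'$ joins the result to the face containing $c_3$. Each erasure glues two \emph{different} disks along an arc. So the faces of $G'$ are disks, and their number has dropped by one. The valence of $v$ has dropped by $2$, so $G'$ is an even filling graph. If the angle of $c_2$ is less than $\pi$, take $\sigma$ to be geodesic; then $\ell(G')<\ell(G)$ by the triangle inequality. This is (c).

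Otherwise, the corners at each vertex $v$ lie alternately in two faces $A_v$ and $B_v$, which may coincide. Every edge at $v$ then has $A_v$ on one side and $B_v$ on the other. Hence the unordered pair $\{A_v,B_v\}$ is the same at both ends of an edge, and by connectedness it does not depend on $v$. Thus there are at most two faces, and if there are two, every edge borders both. Let $V,E,F$ be the numbers of vertices, edges and faces. All valences are at least $4$, so $E\geqslant2V$, and Euler's formula gives
\[
E\leqslant2(E-V)=4g-4+2F.
\]
This is (a) if $F=1$, and (b) if $F=2$.
\end{proof}

\section{An isoperimetric inequality for signed area}\label{sec:iso}

Fix a primitive $\eta$ of the area form of $\bbh$. The \emph{signed area} of a closed piecewise smooth path $c$ is $\area(c)=\int_c\eta$. By Stokes' theorem it does not depend on $\eta$, it is invariant under orientation-preserving isometries, and it is the usual area when $c$ is the positively oriented boundary of a disk.

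A \emph{polygon with $m$ sides} is the closed path obtained by joining points $p_1,\dots,p_m\in\bbh$ cyclically by geodesic segments. Self-intersections and repeated points are allowed. Its signed area is a smooth function of the $p_j$. We identify $R_n$ with its positively oriented boundary; by Gauss--Bonnet, $\area(R_n)=(n-4)\pi/2$.

\begin{thm}\label{thm:iso}
Let $n\geqslant5$, and let $Q$ be a polygon with at most $n$ sides and $\area(Q)\geqslant(n-4)\pi/2$. Then $\perim(Q)\geqslant P_n$, with equality only if $Q$ is a copy of $R_n$.
\end{thm}

\begin{proof}
Consider all polygons with at most $n$ sides and perimeter at most $P_n$. Up to isometry they form a compact family, so the signed area attains a maximum, which is positive. It suffices to show that every maximizer is a copy of $R_n$. List the vertices of a maximizer as $p_1,\dots,p_m$, where $3\leqslant m\leqslant n$ and consecutive vertices are distinct.

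Identify the tangent plane at $p_j$ with $\mathbb C$. Let $u,u'$ be the unit tangent vectors of the incoming and outgoing sides, let $s,s'$ be the lengths of these sides, and put $t=\tanh(s/2)$ and $t'=\tanh(s'/2)$. The gradients with respect to $p_j$ are
\[
\nabla_{p_j}\perim=u-u',\qquad \nabla_{p_j}\area=-i(tu+t'u').
\]
For the second formula, move one end of a side of length $s$ with unit normal velocity to the right. The point at distance $r$ from the fixed end has normal velocity $\sinh r/\sinh s$, so the area grows at the rate $\int_0^s(\sinh r/\sinh s)\,dr=\tanh(s/2)$.

The gradient of the perimeter on $(\bbh)^m$ is nonzero, because $\bbh$ contains no closed geodesic. By Lagrange's rule, $\nabla\area=\lambda\nabla\perim$ for some real $\lambda$. That is,
\[
(\lambda+it)\,u=(\lambda-it')\,u'\qquad\text{at every vertex.}
\]
Taking absolute values gives $t=t'$, so all sides are equal. It follows that the turn $u'/u=(\lambda+it)/(\lambda-it)$ is the same at all vertices. Moreover $m=n$: otherwise, listing the midpoint of a side as an extra vertex would give a maximizer with unequal sides.

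Since sides and turns are constant, there is an orientation-preserving isometry $\rho$ with $\rho(p_j)=p_{j+1}$ for all $j$ modulo $n$. Then $\rho^n$ is the identity, so $\rho$ is a rotation about a point $o$ through a multiple $\alpha\in(-\pi,\pi]$ of $2\pi/n$. The area of the maximizer is $n$ times the signed area of the isosceles triangle $op_1p_2$. This is positive, so $2\pi/n\leqslant\alpha<\pi$. The triangle has base $s\leqslant P_n/n$, and its height $h$ satisfies $\sinh h=\tanh(s/2)\cot(\alpha/2)$. So neither its base nor its height exceeds that of the corresponding triangle of $R_n$, and it fits inside that triangle. By maximality the two triangles are congruent, and the maximizer is a copy of $R_n$.
\end{proof}

The case of two faces will need one comparison.

\begin{lemma}\label{lem:concave}
For $g\geqslant2$ we have $P_{4g}>\frac12P_{8g-4}$.
\end{lemma}

\begin{proof}
By right-triangle trigonometry, $P_n=2nf(1/n)$, where $f(x)=\arccosh(\sqrt2\cos\pi x)$. The function $f$ vanishes at $\frac14$, and it is strictly concave on $[0,\frac14]$ because $\arccosh$ is increasing and concave. Since $\frac1{4g}=\frac{4}{8g}\cdot\frac14+\frac{8g-4}{8g}\cdot\frac1{8g-4}$, we get $8g\,f(\frac1{4g})>(8g-4)f(\frac1{8g-4})$, as claimed.
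\end{proof}

\section{The length of a shortest filling geodesic}\label{sec:proof}

\subsection{A geodesic attaining the bound}\label{sec:example}

We first construct a closed curve with $2g-1$ double points and one face. Number the edges of an oriented curve consecutively, and write $\bar i$ for the reverse of edge $i$. Let $[i,j]$ denote a double point at which the strand $i,i+1$ runs from west to east and the strand $j,j+1$ runs from south to north. A list of such double points defines an oriented ribbon graph, and capping its boundary with disks gives a closed oriented surface. The faces are traced by always turning left, which at $[i,j]$ means
\[
i\to j+1,\qquad j\to\bar i,\qquad\overline{i+1}\to\bar j,\qquad\overline{j+1}\to i+1.
\]

For $g=2$, take six edges, numbered modulo $6$, and the double points $[1,3]$, $[2,5]$, $[6,4]$. There is a single face:
\[
1\to4\to\bar6\to3\to\bar1\to\bar4\to2\to6\to5\to\bar2\to\bar3\to\bar5\to1.
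\]
To pass from $g$ to $g+1$, divide any edge $e$ into five edges, temporarily numbered $0,\dots,4$, and create the double points $[0,2]$ and $[1,3]$. In the boundary of the face, $e$ and $\bar e$ are replaced by
\[
0\to3\to\bar1\to\bar2\to\bar3\to1\to4\qquad\text{and}\qquad\bar4\to2\to\bar0.
\]
These paths contain all ten new oriented edges, so there is still a single face.

We obtain one curve with $2g-1$ vertices, $4g-2$ edges and one face with $8g-4$ sides. By Euler's formula the surface has genus $g$. Give the face the metric of $R_{8g-4}$. Paired sides have equal length and four right angles meet at each vertex, so the surface is hyperbolic. The curve passes straight through each vertex, so it is a filling closed geodesic, and its length is $\frac12P_{8g-4}$.

\subsection{The lower bound}

Let $D$ be a face of an even filling graph $G$. Lift $D$ to $\bbh$. Its boundary, read with $D$ on the left, lifts to a closed path of signed area $\area(D)$. Replace each lifted edge in this path by the geodesic segment with the same endpoints. This gives a polygon $Q_D$, which is no longer than the boundary of $D$ and has one side for each occurrence of an edge in that boundary.

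\begin{lemma}\label{lem:straight}
The signed areas of the polygons $Q_D$ add up to $4\pi(g-1)$.
\end{lemma}

\begin{proof}
For an oriented edge $e$, let $a(e)$ be the signed area of a lift of $e$ followed by the geodesic segment back to its starting point. This does not depend on the lift, and $a(\bar e)=-a(e)$. The difference $\area(D)-\area(Q_D)$ is the sum of $a(e)$ over the oriented edges in the boundary of $D$. In the boundaries of all the faces together, each edge occurs once in each direction. Hence $\sum_D\area(Q_D)=\sum_D\area(D)=4\pi(g-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:even}]
We use induction on the number of faces and apply Theorem \ref{thm:graph}. A graph with one face is necessarily in case (a).

In case (a), the polygon $Q_D$ has at most $8g-4$ sides, and its signed area is $4\pi(g-1)$ by Lemma \ref{lem:straight}. Theorem \ref{thm:iso} with $n=8g-4$ gives
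\begin{equation}\label{eq:one}
2\ell(G)\geqslant\perim(Q_D)\geqslant P_{8g-4}.
\end{equation}

In case (b), Lemma \ref{lem:straight} gives a face $D$ with $\area(Q_D)\geqslant2\pi(g-1)$. Each edge occurs exactly once in the boundary of $D$, so $Q_D$ has at most $4g$ sides. Theorem \ref{thm:iso} with $n=4g$ and Lemma \ref{lem:concave} give
\begin{equation}\label{eq:two}
\ell(G)\geqslant\perim(Q_D)\geqslant P_{4g}>\tfrac12P_{8g-4}.
\end{equation}

In case (c), the induction hypothesis gives $\ell(G)+\varepsilon>\frac12P_{8g-4}$ for every $\varepsilon>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A filling multi-geodesic is an even filling graph, so the bound follows from Theorem \ref{thm:even}. The geodesic of Section \ref{sec:example} attains it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Suppose that $\ell(\Gamma)=\frac12P_{8g-4}$, and apply Theorem \ref{thm:graph} to $\Gamma$. All corners of $\Gamma$ have angle less than $\pi$, so case (c) would give a strictly shorter even filling graph, contrary to Theorem \ref{thm:even}. Case (b) is excluded by \eqref{eq:two}. Hence $\Gamma$ has one face $D$, and equality holds in \eqref{eq:one}. By Theorem \ref{thm:iso}, $Q_D$ is a copy of $R_{8g-4}$. The edges of $\Gamma$ are already geodesic, so $Q_D$ is the boundary of a lift of $D$. Conversely, if cutting along $\Gamma$ produces $R_{8g-4}$, then $2\ell(\Gamma)=P_{8g-4}$.
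\end{proof}

\end{document}
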